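\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{{\cal M}}
\newcommand{\Oc}{{\cal O}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\N}{{\cal N}}
\newcommand{\U}{{\cal U}}
\newcommand{\G}{{\cal G}}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}}
\newcommand{\id}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\noindent{\em Proof.}\ \ }
\newcommand{\qed}{\ \ $\Box$\medskip}

\begin{document}

\title{Quantum Fields on Manifolds and Uniqueness of the Fock Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A von Neumann uniqueness theorem is proved for canonical Bose and Fermi fields on a manifold of dimension at least three, with diffeomorphism covariance as the selection principle. An irreducible representation on a separable Hilbert space is shown to admit unitary implementers of the diffeomorphisms if and only if the field is a multiplet of scalar half-densities and the representation is locally Fock. No vacuum, Hamiltonian, number operator or continuity is assumed. In particular, the Weyl relations of scalar fields, of gauge potentials and of the metric of canonical gravity have no such representation. On a compact manifold the covariant theories are classified by the statistics and by a finite dimensional unitary representation of $\pi_1(\M)$.
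\end{abstract}

\noindent Math. Sub. Class.: 81R15, 81T05, 46L60, 83C45

\section{Introduction}

For finitely many degrees of freedom the canonical commutation relations determine their regular irreducible representation. For a field they do not \cite{GW}, and a representation has to be selected by some further principle. The classical characterizations of the Fock representation use a number operator \cite{DDR,Ch}, or an invariant vacuum together with positivity of the energy \cite{Se}. On a manifold $\M$ with no background geometry none of these is given in advance. The only available structure is the action of the diffeomorphisms, and the basic question is how much of the quantum theory it determines.

For one particle the question was answered by Morchio and Strocchi \cite{MS}. They observed that the Lie relations between functions and vector fields are not enough, since they are shared by all many particle systems \cite{Go}, and they removed the redundant degrees of freedom by imposing the Lie-Rinehart relations. The regular representations are then locally Schroedinger and are classified by the unitary representations of $\pi_1(\M)$. The finiteness of the number of degrees of freedom is built into their hypotheses.

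For fields the question is central to canonical gravity, where the implementers of the spatial diffeomorphisms are the exponentials of the momentum constraints. The known results are of two kinds. Those of the first kind assume an {\em invariant state}. They include the uniqueness theorems for the holonomy-flux algebra by Lewandowski, Oko\l\'ow, Sahlmann and Thiemann \cite{LOST} and by Fleischhack \cite{Fl}, their analogue for the scalar field \cite{KLO}, and Ashtekar's observation that the canonical algebra of the metric has no invariant state unless one passes to non-regular states of the Weyl algebra \cite{As}. The effect of weakening this assumption was explored in \cite{Va}.

Results of the second kind assume that the representation is {\em Fock}, so that the criteria of Shale and Stinespring \cite{Sh,SS} apply. Thiemann has studied background dependent Fock representations of tensor fields, in which the constraints are defined as quadratic forms \cite{Th1}. More recently he has passed to canonical variables which are half-densities; these have invariant Fock states, and he remarks that such states depend on finitely many parameters \cite{Th2}.

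Neither assumption follows formally from the symmetry. On the circle, the Dirac sea defines an irreducible representation in which all orientation preserving diffeomorphisms are implemented, although no state in it is invariant \cite{PS}. Moreover, the representations of interacting fields are not expected to be Fock. The aim of this paper is to dispense with both assumptions and to classify all the representations which satisfy the following requirements.

\medskip\noindent
1) ({\bf Canonical variables}.) The algebra is generated by a tensor density field, smeared with smooth test sections and obeying the Weyl relations or the canonical anticommutation relations.

\medskip\noindent
2) ({\bf Diffeomorphism covariance}.) Each diffeomorphism which is isotopic to the identity inside a chart maps the representation to a unitarily equivalent one.

\medskip\noindent
3) ({\bf No additional degrees of freedom}.) The representation is irreducible and acts on a separable Hilbert space.

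\medskip
Requirement 3 makes the implementers functions of the canonical variables; in this respect it takes the place of the Lie-Rinehart relations. No continuity is required, either in the test sections or in the diffeomorphisms (Sect.\,2).

The main result is that, for $\dim\M\geq3$, requirements 1--3 hold only for multiplets of scalar half-densities (Sect.\,3), and that for such fields they characterize the locally Fock representations (Sect.\,4). Thus the Weyl relations of the metric and its momentum have no irreducible representation on a separable space in which the spatial diffeomorphisms are implemented, whether Gaussian or not. The same holds for scalar fields and gauge potentials. For half-densities, the existence of particles and the local finiteness of their number are consequences of covariance.

On a compact manifold the representation is the Fock representation itself. The remaining freedom is a unitary representation of $\pi_1(\M)$, and the one particle sector is the quantum mechanics of \cite{MS}. The result also extends to factor representations (Sect.\,5). It is false in dimension one, and we do not settle dimension two.

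The proof rests on the action of $SL_d(\R)$ on a family of concentric spheres. By irreducibility all normal states agree asymptotically at short distances, so they are almost invariant there. Kazhdan's property (T) then gives a normal state which is exactly invariant near a sphere, and this state turns out to be a local vacuum. The first step is the zero-one law familiar from \cite{Po}. We also use contractions in the manner of Mautner \cite{Mau}, the device of \cite{LOST,KLO} of writing a test function as a difference of diffeomorphic ones, and the central limit argument of \cite{CH,Hu}.

\section{Canonical field algebras}

In this Section we define the algebras, state the main theorem and derive the continuity properties needed for its proof. We use the following

\medskip\noindent{\bf Notations}:
\begin{description}\itemsep0pt
\item{$\M$} a connected second countable $C^\infty$ manifold, without boundary, of dimension $d\geq3$,
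\item{$\Oc$} a chart, i.e.\ an open subset of $\M$ diffeomorphic to $\R^d$,
\item{$G(\Oc)$} the group of diffeomorphisms joined to the identity by an isotopy with compact support in $\Oc$,
\item{$|\Lambda|^w$} the real line bundle of densities of weight $w\in\R$, with $|\Lambda|\equiv|\Lambda|^1$,
\item{$T$} a bundle of real tensors of any rank and symmetry type, tensored with some $|\Lambda|^w$,
\item{$\F$} a flat real vector bundle of finite rank,
\item{$E$} a non-zero finite direct sum of bundles $T\otimes\F$,
\item{$V$} the space of smooth sections of $E$ with compact support,
\item{$V(X),\,V_K$} the subspaces of sections supported in an open set $X$, respectively in a compact set $K$; the latter has its Fr\'echet topology.
\end{description}

Over a chart, the coordinates and the flat structure identify $E$ with $\R^d\times F$. An orientation preserving diffeomorphism $g$ of the chart acts by
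\begin{equation}\label{act}
(gf)(gx)=\rho(Dg(x))\,f(x),
\end{equation}
where $\rho$ is a representation of $GL_d^+(\R)$ on $F$. In this way $G(\Oc)$ acts on $V$, trivially outside $\Oc$. We denote by $G$ the group of linear maps of $V$ generated by all the $G(\Oc)$.

\begin{Definition}
A {\bf canonical field} is a pair $(E,b)$, where $b:E\times E\to|\Lambda|$ is a $G$-equivariant, fibrewise bilinear and non-degenerate map, which is either antisymmetric (Bose case) or symmetric and positive definite (Fermi case). Put $\sigma(f,f')\equiv\int_\M b(f,f')$. The $C^*$-algebra $\A(\M)$ is generated by unitaries $W(f)$, respectively by self-adjoint elements $B(f)$ linear in $f\in V$, with
\begin{equation}\label{ccr}
W(f)W(f')=e^{-i\sigma(f,f')/2}\,W(f+f'),\qquad \{B(f),B(f')\}=2\sigma(f,f').
\end{equation}
\end{Definition}

For example, every $T$ gives a Bose field on $T\oplus(T^*\otimes|\Lambda|)$; this includes the scalar field, the gauge potential and the metric, each with its momentum. We write $\A(Y)$ for the algebra generated by a subspace $Y\subset V$, and $\A(X)\equiv\A(V(X))$. A {\em monomial} is a finite product of generators. Each $g\in G$ defines an automorphism $\alpha_g$, by $f\mapsto gf$.

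\begin{Definition}
A representation $\pi$ of $\A(\M)$ is {\bf covariant} if for each $g\in G$ there is a unitary $U(g)$ with $U(g)\pi(A)U(g)^*=\pi(\alpha_gA)$, $\forall A\in\A(\M)$. It is {\bf regular} if the generators depend strongly continuously on $f\in V_K$, for each $K$. (This is automatic in the Fermi case.)
\end{Definition}

By equivariance $b$ is constant in any chart, and
\begin{equation}\label{equiv}
b(\rho(a)e,\rho(a)e')=(\det a)^{-1}\,b(e,e'),\qquad a\in GL_d^+(\R).
\end{equation}
The matrices $\rho(\mathrm{diag}(1,\lambda,1,\dots,1))$, $\lambda>0$, are simultaneously diagonalizable, with eigenvalues $\lambda^{-s}$. We call the real numbers $s$ the {\em weights} of the field. By eq.\,(\ref{equiv}) the set of weights is invariant under $s\mapsto1-s$, and in the Fermi case all weights equal $1/2$.

The above diagonal matrices and their conjugates generate $GL_d^+(\R)$. Hence, if all weights equal $1/2$, then $\rho(a)=(\det a)^{-1/2}$, so that $E=|\Lambda|^{1/2}\otimes\F$ and $b$ is a parallel form on $\F$. We then speak of a {\bf half-density field}. Its sections have local $L^2$ norms, which in a chart are invariant under diffeomorphisms.

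A {\em polarization} of a half-density field is a parallel complex structure $J$ on $\F$ which preserves $b$ and, in the Bose case, satisfies $b(e,Je)>0$ for $e\neq0$. It makes $\F$ a flat Hermitian bundle, with $b$ equal to the imaginary (Bose) or real (Fermi) part of the scalar product. The Fock representation of $\A(X)$ over the Hilbert space $L^2(X)$ of sections is then defined by
$$W(f)=\exp\big(i(a(f)+a(f)^*)/\sqrt2\big),\qquad B(f)=a(f)+a(f)^*.$$
For $X=\M$ it is denoted by $\pi_J$.

\begin{Definition}
A representation of $\A(\M)$ is {\bf locally Fock}, with polarization $J$, if its restriction to $\A(X)$ is a multiple of the Fock representation, for each relatively compact open set $X$.
\end{Definition}

\begin{Theorem}\label{main}
Let $\pi$ be an irreducible representation of $\A(\M)$ on a separable Hilbert space. Then $\pi$ is covariant if and only if the field is a half-density field and $\pi$ is locally Fock. The polarization $J$ is determined by $\pi$. If $\M$ is compact, $\pi$ is unitarily equivalent to $\pi_J$.
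\end{Theorem}

Until the end of Sect.\,4, $\pi$ is irreducible and covariant on a separable space $\Hc$, and we omit the symbol $\pi$. The implementers are unique up to phases. Their classes $[U(g)]$ lie in the Polish group $PU(\Hc)$, and we recall that a homomorphism of Polish groups with closed graph is continuous (\cite{Ke}, Theorems 9.10 and 14.12).

\begin{Lemma}\label{reg}
In the Bose case there is a $G$-invariant character $\chi$ of the additive group $V$ such that $W'(f)\equiv\chi(f)^{-1}W(f)$ is regular. For a half-density field $\chi=1$.
\end{Lemma}
\Pf By irreducibility, the class $[W(f)]$ is characterized by the relations $W(f)W(f')W(f)^*=e^{-i\sigma(f,f')}W(f')$, $f'\in V$. So the homomorphism $f\mapsto[W(f)]$ has closed graph on each $V_K$ and is continuous. For fixed $g$, the operator
$$U(g)W(f)U(g)^*W(f)^*=e^{i\sigma(gf,f)/2}\,W(gf-f)$$
does not depend on the phase of $W(f)$. Therefore $f\mapsto W(gf-f)$ is strongly continuous on each $V_K$.

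Let $V^0$ be the span of all the sections $gf-f$, and choose a basis of an algebraic complement. A continuous projective representation of $\R$ lifts to a continuous unitary one \cite{Ba}. So for each basis vector $v$ there is a character $\chi_v$ of $\R$ for which $\chi_v(t)^{-1}W(tv)$ is continuous in $t$. Let $\chi$ be trivial on $V^0$ and satisfy $\chi(tv)=\chi_v(t)$. It is $G$-invariant. The maps $f\mapsto W'(gf-f)$ are continuous, and $W'$ is continuous on every finite dimensional subspace of $V$.

By a partition of unity we may take $K$ inside a chart. Fix a test function $\zeta$ with integral one. Integrating in one variable at a time, one has
\begin{equation}\label{dec}
f=\zeta\int f\,dx+\sum_j\partial_jP_jf,\qquad f\in V_K,
\end{equation}
with continuous linear maps $P_j:V_K\to V_{K'}$, $K'$ compact. By a theorem of Meisters \cite{Me} there are compactly supported distributions $\mu_1,\mu_2$ on $\R$ with
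$$\delta'=(\delta_1-\delta)*\mu_1+(\delta_{\sqrt2}-\delta)*\mu_2 .$$
On a compact set, a translation coincides with an element of $G(\Oc)$. Hence the last sum in eq.\,(\ref{dec}) is a finite sum of terms $(g-1)Pf$, with fixed $g\in G$ and continuous linear $P$. This proves regularity.

The same formula shows that sections with vanishing integral in a chart belong to $V^0$. For half-densities a dilation multiplies the integral by a factor different from one, so that $V^0=V$ and $\chi=1$.\qed

The representation $W'$ is irreducible and covariant, with the same implementers. It is therefore enough to prove the ``only if'' part of Theorem \ref{main} for $W'$: once the field is known to be a half-density field, $W'=W$. From now on $\pi$ is assumed to be regular.

\begin{Lemma}\label{cont}
For each compact $K\subset\Oc$, the map $g\mapsto[U(g)]$ is continuous, in the $C^\infty$ topology, on the elements of $G(\Oc)$ supported in $K$.
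\end{Lemma}
\Pf These elements form an open subgroup of the Polish group of diffeomorphisms supported in $K$. The graph is closed, because $g\mapsto gf$ is continuous and $\pi$ is regular.\qed

\section{Covariant representations at short distances}

In this Section we prove the following

\begin{Theorem}\label{half}
A canonical field which has a covariant irreducible representation on a separable Hilbert space is a half-density field.
\end{Theorem}

The preparatory Lemmas will be used again in Sect.\,4, for both statistics. A sequence $f_n\in V$ is called {\em null} if $\sigma(f_n,f)\to0$ for all $f\in V$ and, in the Fermi case, $\sigma(f_n,f_n)$ is bounded.

\begin{Lemma}\label{zero}
Let $A_n$ be monomials of a fixed length whose arguments are null sequences. If $\varphi(A_n)\to c$ for one normal state $\varphi$ of ${\cal B}(\Hc)$, then $A_n\to c\,\id$ weakly. Fermi monomials of odd length tend weakly to zero.
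\end{Lemma}
\Pf The $A_n$ are bounded; let $A$ be a weak limit point. In the Bose case, and for even length, eq.\,(\ref{ccr}) shows that $A$ commutes with the generators. So $A$ is a scalar, equal to $c$. For odd length $A$ anticommutes with every $B(f)$, hence with $A_n^*$ and with $A^*$. Then $AA^*=-A^*A$ and $A=0$.\qed

Put $L\equiv SL_d(\R)$. Since $d\geq3$, $L$ has property (T): there are a compact set $K\subset L$ and $\delta>0$ such that a continuous unitary representation has a non-zero invariant vector as soon as it has a unit vector moved by less than $\delta$ by all the elements of $K$ (\cite{BHV}, Theorem 1.4.15).

\begin{Lemma}\label{kazh}
Let $\N_1\supset\N_2\supset\dots$ be von Neumann algebras on $\Hc$ whose intersection consists of the scalars. Let $\beta$ be an action of $L$ on $\N_1$ which preserves each $\N_k$ and is norm continuous on normal states. Then, for some $k$, there is a normal state of ${\cal B}(\Hc)$ whose restriction to $\N_k$ is $\beta$-invariant.
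\end{Lemma}
\Pf Fix a normal state $\omega$ and put $\delta_k(\ell)\equiv\|(\omega\circ\beta_\ell-\omega)|_{\N_k}\|$. These functions are continuous and decrease with $k$. They tend to zero, since every weak limit point of a bounded sequence $A_k\in\N_k$ is a scalar. By Dini's theorem the convergence is uniform on compact sets.

In the standard form of $\N_k$ the action is implemented by a continuous unitary representation $u$, and the vector $\xi$ of the natural cone which represents $\omega$ satisfies $\|u_\ell\xi-\xi\|^2\leq\delta_k(\ell)$ \cite{Ha}. For large $k$, property (T) gives an invariant unit vector. It defines an invariant normal state of $\N_k$, which extends to a normal state of ${\cal B}(\Hc)$.\qed

We now fix a chart $\Oc=\R^d$ and use polar coordinates $(p,y)\in\Sp\times\R$ on the complement of the origin. Here $\Sp$ is the sphere of rays and $y$ is the logarithm of the radius. The group $L$ acts on $\Sp$, and hence on $\Sp\times\R$, leaving $y$ fixed. Put
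$$N_r\equiv\Sp\times(-r,r),\qquad\Sigma\equiv\Sp\times\{0\}.$$
For $\ell\in L$ we choose $\tilde\ell\in G(\Oc)$ equal to $\ell$ on $N_2$, by multiplying the generating vector fields by a fixed cutoff function of $y$. Near the identity $\tilde\ell$ can be chosen continuously. By Lemma \ref{cont}, whenever $\mathrm{Ad}\,U(\tilde\ell)$ defines an action of $L$ on a von Neumann algebra, this action is norm continuous on normal states.

The set $C\equiv\{p_d>0\}\times\R$ is a chart, with coordinates $x_i=p_i/p_d$ for $i<d$, and $x_d=y$. For $i<d$ and $0<\eps\leq1$, a diagonal element $D_\eps^{(i)}\in L$ acts on $C$ by $x_i\mapsto\eps x_i$. A diffeomorphism of $C$ is called {\em $i$-elementary} if it changes a single coordinate, in one of the following ways, with $j\neq i$:
\begin{equation}\label{elem}
x_i\mapsto a(x_j)\,x_i,\qquad x_i\mapsto x_i+c(x_j),\qquad x_j\mapsto\kappa(x_j).
\end{equation}
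Here $a>0$ and $c$ are smooth and $\kappa$ is an increasing diffeomorphism of $\R$. Such maps act on $\A(C)$ through eq.\,(\ref{act}).

\begin{Lemma}\label{scal}
Fix $i<d$ and write $D_\eps=D_\eps^{(i)}$. Let $Y\subset V(C)$ be a subspace, invariant under the $D_\eps$, such that $D_\eps f$ is null as $\eps\to0$, $\forall f\in Y$. Let $\varphi$ be a normal state which is $D_\eps$-invariant on $\A(Y)$. Then, for monomials with arguments in $Y$,

\noindent i) $\alpha_{D_\eps}A\to\varphi(A)\,\id$ weakly;

\noindent ii) $\varphi(\alpha_hA)=\varphi(A)$, if $h$ is $i$-elementary and maps the arguments of $A$ into $Y$;

\noindent iii) $\varphi(AA')=\varphi(A)\varphi(A')$, if $A$ and $A'$ are supported on opposite sides of a hyperplane $x_j=\mathrm{const}$, $j\neq i$.
\end{Lemma}
\Pf Property i) follows from Lemma \ref{zero}.

For ii), note that $D_\eps hD_\eps^{-1}$ is $h$ itself in the first and third case of (\ref{elem}), and is the shear by $\eps c$ in the second. The supports of the arguments of $\alpha_{D_\eps}A$ stay in a compact set $K\subset C$. By cutting off an isotopy we obtain $g_\eps\in G(C)$ which agree with $D_\eps hD_\eps^{-1}$ near $K$, have supports in a fixed compact set, and converge as $\eps\to0$. By Lemma \ref{cont} and i),
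$$\alpha_{D_\eps}\alpha_hA=U(g_\eps)\,(\alpha_{D_\eps}A)\,U(g_\eps)^*\to\varphi(A)\,\id .$$
By i), the left hand side also tends to $\varphi(\alpha_hA)\,\id$.

For iii), apply ii) with $a=1$ near the support of $A$ and $a=\eps$ near that of $A'$. This gives $\varphi(AA')=\varphi(A\,\alpha_{D_\eps}A')$, and we let $\eps\to0$.\qed

The translations in $y$ identify a section over $\Sp\times\R$ with a family $f_y$ of sections of $E$ over $\Sigma$. Let $Y_k$ be the space of the $f\in V(N_1)$ with $\int y^jf_y\,dy=0$ for $0\leq j\leq k$. It is $L$-invariant, because $L$ commutes with these translations.

\begin{Lemma}\label{tail}
In the Bose case there are $k$ and a normal state $\varphi$ which is $L$-invariant on $\A(Y_k)$.
\end{Lemma}
\Pf If $f\in V$ is, on $N_1$, a polynomial in $y$ of degree at most $k$, then $\sigma(f,Y_k)=0$. By polynomial approximation in $y$ and a cutoff, every $f\in V$ is a limit, in some $V_K$, of sections which are polynomial in $y$ on $N_1$. By regularity and irreducibility, the algebras $\A(Y_k)''$ therefore have trivial intersection. Apply Lemma \ref{kazh} with $\beta_\ell=\mathrm{Ad}\,U(\tilde\ell)$.\qed

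We shall also use the following elementary fact. For a state $\varphi$ and unitaries $u,u'$, the quantity $|u|_\varphi\equiv(2-2\,\mathrm{Re}\,\varphi(u))^{1/2}$ satisfies
\begin{equation}\label{tri}
|u^*|_\varphi=|u|_\varphi,\qquad |uu'|_\varphi\leq|u|_\varphi+|u'|_\varphi ,
\end{equation}
since it is the norm of $\id-u$ applied to the GNS vector.

\medskip\noindent
{\em Proof of Theorem \ref{half}.} Only the Bose case has to be considered. Take $k,\varphi$ as in Lemma \ref{tail} and put $\E(f)\equiv\varphi(W(f))$. Let $Y$ consist of the $f\in Y_k\cap V(C)$ with $\int x_1^jf\,dx_1=0$ for $0\leq j\leq m$. For $f\in Y$, $f'\in V$ and $D_\eps=D_\eps^{(1)}$, Taylor's formula gives
$$\sigma(D_\eps f,f')=\eps\int b\big(\rho(D_\eps)f(x),f'(\eps x_1,x_2,\dots,x_d)\big)\,dx=O\big(\eps^{m+2}\|\rho(D_\eps)\|\big),$$
where $\rho(D_\eps)$ stands for $\rho(\mathrm{diag}(\eps,1,\dots,1))$. For $m$ large this tends to zero, so that Lemma \ref{scal} applies to $Y$, with $i=1$.

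Suppose that the weights are not all equal to $1/2$. Then there is a weight $s<1/2$; let $e\in F$ be a corresponding eigenvector. Choose a non-zero section
$$w(x)=w_1(x_1)\,w_2(x_2)\,w_3(x_3,\dots,x_d)\,e\in Y,\qquad w_2=1\ \mbox{on }[0,1],$$
by imposing the two sets of moment conditions on $w_1$ and $w_3$. Let $h$ be the shear $x_1\mapsto x_1+c(x_2)$, with $0\neq c\in C_0^\infty(0,1)$, and put $u\equiv hw-w$. Then $u$ is supported in $0<x_2<1$, and $u\neq0$ because $h$ displaces the support of $w$.

For $0\leq j<n$ let $S_j$ be the map $x_2\mapsto(x_2+j)/n$, and let $h_n$ be the shear by $\sum_jc(nx_2-j)$. On the strip $j\leq nx_2\leq j+1$ one has $h_n=S_jhS_j^{-1}$ and $S_jw=n^sw$. Hence
\begin{equation}\label{key}
h_nw-w=n^{-s}\sum_{j=0}^{n-1}S_ju .
\end{equation}
The maps $h,h_n,S_j$ are $1$-elementary and preserve the moment conditions. The $S_ju$ are supported in disjoint strips. Lemma \ref{scal} and eq.\,(\ref{key}) give, with $\eta_n\equiv n^{s-1/2}\to0$,
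$$\E(n^{-1/2}u)^n=\E(\eta_nh_nw-\eta_nw),\qquad\E(\eta_nh_nw)=\E(\eta_nw)\to1 .$$
By eq.\,(\ref{tri}) and the Weyl relations, $|\E(n^{-1/2}u)|^n\to1$.

Let $\nu$ be the probability measure with characteristic function $|\E(tu)|^2$. We have shown that $n\int(1-\cos(\xi/\sqrt n))\,d\nu(\xi)\to0$, so that $\int\xi^2d\nu=0$ by Fatou's lemma. Thus the generator of $W(tu)$ has a sharp value in the state $\varphi$, and so it has an eigenvector. Choose $f$ with $\sigma(u,f)\neq0$. The operators $W(tf)$ map this eigenvector to eigenvectors with every real eigenvalue, which is impossible in a separable space.\qed

\section{Local vacua and the local Fock property}

The field is now a half-density field, of either statistics. For $f\in V(C)$ the sections $D_\eps^{(i)}f$ have constant $L^2$ norm and supports shrinking to a hypersurface, so they are null. We shall prove

\begin{Theorem}\label{fock}
The representation $\pi$ is locally Fock, for a unique polarization.
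\end{Theorem}

The first step is to show that the sphere $\Sigma$ carries no degrees of freedom. This will allow us to apply Lemma \ref{kazh} to the implementers themselves.

\begin{Lemma}\label{sphere}
The algebra $\A(\M\setminus\Sigma)$ acts irreducibly.
\end{Lemma}
\Pf In the Fermi case this follows from $\|B(f)\|^2=\sigma(f,f)$. In the Bose case take $k,\varphi$ as in Lemma \ref{tail}. Lemma \ref{scal} applies to $Y=Y_k\cap V(C)$, with $i=1$.

Let $v\in C_0^\infty(\R^{d-1},F)$ and $j\geq0$. Choose $\theta\in C_0^\infty(-1,1)$ equal to $y^j$ near $0$, with vanishing moments of order $0,\dots,k$. The sections
$$f_n(x)\equiv n^{-j}\,v(x_1,\dots,x_{d-1})\,\theta(ny)$$
belong to $Y$, equal $v\,y^j$ near $\Sigma$, and tend to zero in $L^2$. Moreover $f_n$ is the image of $n^{-j-1/2}f_1$ under the $1$-elementary map $y\mapsto y/n$. Hence
$$\varphi(W(f_n))=\varphi(W(n^{-j-1/2}f_1))\to1 .$$
By Lemma \ref{zero}, $W(f_n)\to\id$ weakly, and so strongly. The same argument, with the same $\varphi$, works for any other hemisphere in place of $\{p_d>0\}$.

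Let $f\in V$ be polynomial in $y$ on $N_1$. By a partition of unity on $\Sp$, near $\Sigma$ it is a finite sum of terms $v\,y^j$ supported in hemispheres. Subtracting the corresponding $f_n$, we obtain $W(f)$ as a strong limit of elements of $\A(\M\setminus\Sigma)$. Such $f$ are dense, as in the proof of Lemma \ref{tail}.\qed

Let $E_{ij}$ be the matrix units. For $0<r\leq1$ let $\G_r\subset G(\Oc)$ be generated by the diffeomorphisms
$$g_{ij}(c):(p,y)\mapsto\big((1+c(y)E_{ij})\,p,\ y\big),\qquad i\neq j,\quad c\in C_0^\infty(-r,r).$$
The matrices $1+tE_{ij}$ generate $L$. Hence, on any compact subset of $N_r$, each $\ell\in L$ coincides with an element of $\G_r$. The group $\G_r$ is perfect, since $g_{ij}(c)$ is the commutator of $g_{il}(c)$ and $g_{lj}(c')$ when $l\neq i,j$ and $c'=1$ on the support of $c$.

\begin{Lemma}\label{vac}
For some $r>0$ there is a unit vector $\Omega\in\Hc$ which is an eigenvector of all the $U(g)$, $g\in\G_r$.
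\end{Lemma}
\Pf Let $\U_r$ be the von Neumann algebra generated by these $U(g)$. It commutes with $\A(\M\setminus\overline{N_r})$. By Lemma \ref{sphere} the $\U_r$ have trivial intersection.

Each $\tilde\ell$ normalizes $\G_r$, so that $\beta_\ell\equiv\mathrm{Ad}\,U(\tilde\ell)$ preserves $\U_r$. If $h\in G(\Oc)$ is the identity on $N_2$, it commutes with $\G_1$. Then $U(h)U(g)U(h)^*=\lambda(g)U(g)$ for a character $\lambda$ of $\G_1$, and $\lambda=1$ because $\G_1$ is perfect. Thus $\beta$ is an action of $L$ on $\U_1$. Lemma \ref{kazh} gives $r$ and a normal state $\psi$ which is invariant on $\U_r$.

A diagonal element of $L$ conjugates $g_{ij}(c)$ into $g_{ij}(\eps c)$. By Lemma \ref{cont},
$$|\psi(U(g_{ij}(c)))|=|\psi(U(g_{ij}(\eps c)))|\to1,\qquad\eps\to0 .$$
So the left hand side equals one. Any eigenvector of the density matrix of $\psi$ with non-zero eigenvalue is then an eigenvector of all the $U(g_{ij}(c))$.\qed

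Let $\omega$ be the vector state of $\Omega$. It is $\G_r$-invariant, and therefore
\begin{equation}\label{inv}
\omega\big((\alpha_\ell A)\,A''\big)=\omega(AA''),\qquad\ell\in L,\ \ A\in\A(N_r),\ \ A''\in\A(\M\setminus\overline{N_r}).
\end{equation}
Put $C_r\equiv C\cap N_r$. We write $\Phi(f)$ for $B(f)$ in the Fermi case and for the generator of $W(tf)$ in the Bose case. A state is {\em quasi-free} if its odd moments vanish and its even moments are given by Wick's rule; in the Bose case this means that each $\Phi(f)$ has a centred Gaussian distribution.

\begin{Lemma}\label{gauss}
On $\A(C_r)$ the state $\omega$ is quasi-free, with
\begin{equation}\label{two}
\omega(\Phi(f)\Phi(f'))=\int q(f(x),f'(x))\,dx
\end{equation}
for a constant complex valued bilinear form $q$ on $F$. Moreover, $\pi$ extends to all $L^2$ sections with compact support in $\M$, strongly continuously for $L^2$ convergence with supports in a fixed compact set.
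\end{Lemma}
\Pf By eq.\,(\ref{inv}), Lemma \ref{scal} applies to $Y=V(C_r)$, both with $i=1$ and with $i=2$. After reparametrizing $y$ we may identify $C_r$ with $\R^d$. Then $\omega$ is invariant under increasing reparametrizations of each coordinate, and it factorizes across every coordinate hyperplane. In the Fermi case it vanishes on odd monomials, by Lemma \ref{zero}.

We first extend the fields to step functions. For Fermi fields this is immediate. For Bose fields we claim that, for a bounded open interval $I$, $e\in F$ and $u_1^n,\dots,u_d^n\in C_0^\infty(I)$,
\begin{equation}\label{l2}
\prod_i\|u_i^n\|_2\to0\quad\Longrightarrow\quad W(u_1^n\otimes\dots\otimes u_d^n\,e)\to\id\ \mbox{ strongly}.
\end{equation}
Fix a test function $w\geq0$ which is positive on $\overline I$, and $0\leq\zeta\in C_0^\infty(I)$ with integral one. Put $w_\tau\equiv(w^2+\tau\zeta)^{1/2}$, for $0\leq\tau\leq(\|w\|_2+3)^2$.

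Given $u\in C_0^\infty(I)$ of norm one, choose $v\in C_0^\infty(I)$ with $v\geq|u|$ and $\|v\|_2\leq2$. Each of the functions $w+v+u$ and $w+v$ is at least $w$, equals $w$ outside a compact subset of $I$, and has the same norm as some $w_\tau$. By matching the primitives of the squares, each is the image of that $w_\tau$, as a half-density, under a diffeomorphism supported in $I$. Their difference is $u$.

Consequently the section in (\ref{l2}) is a sum of $2^d$ terms, each obtained by reparametrizing the coordinates in a section $\pm t_n\,w_{\tau_1}\otimes\dots\otimes w_{\tau_d}\,e$, with $t_n=\prod_i\|u_i^n\|_2$. By invariance, regularity and compactness of the range of $\tau$, the expectations of the corresponding Weyl operators tend to one. Eq.\,(\ref{tri}) and Lemma \ref{zero} give (\ref{l2}).

Now let $f$ be a finite sum of products $u_1\otimes\dots\otimes u_d\,e$, with $u_i\in L^2(\R)$ of compact support. Approximate each factor in $L^2$ by test functions supported in a fixed interval. By (\ref{l2}), changing one factor at a time, the Weyl operators converge strongly together with their adjoints, and the limit $W(f)$ does not depend on the approximation. It does not depend on the presentation of $f$ either, since convolution with a product mollifier is an approximation of this kind for every presentation. The Weyl relations, the property (\ref{l2}), the invariance under translations and coordinate dilations, and the factorization all pass to the limit.

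For a box $Q$ put $\iota_Qe\equiv|Q|^{-1/2}\,1_Q\,e$. Through $\iota_Q$, $\omega$ defines a state $\mu$ of the canonical algebra over $(F,b)$, which by invariance does not depend on $Q$. If $Q$ is cut into $n$ equal slices $Q_j$, then
\begin{equation}\label{clt}
\iota_Qe=n^{-1/2}\sum_{j=1}^n\iota_{Q_j}e ,
\end{equation}
and $\omega$ factorizes over the slices.

In the Bose case it follows that $\mu(W(te))=\mu(W(te/\sqrt n))^n$ for all $n$. A characteristic function with this property is a centred Gaussian. In the Fermi case, insert eq.\,(\ref{clt}) in a moment of $\mu$. The terms in which some slice occurs an odd number of times vanish. Those in which some slice occurs at least four times contribute $O(1/n)$. The others give Wick's rule as $n\to\infty$.

In both cases $\mu$ is quasi-free; let $q$ be its two point function. By factorization over the cells of a grid, $\omega$ is quasi-free on step functions and satisfies eq.\,(\ref{two}). By (\ref{l2}) the same holds for finite sums of products of test functions. These are dense in $V(C_r)$, and regularity gives the first statement.

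If $f_n\in V(C_r)$ tends to zero in $L^2$, then $\omega(W(f_n))\to1$, and $W(f_n)\to\id$ strongly by Lemma \ref{zero}. The images of $C_r$ under $G$ cover $\M$. Covariance and a partition of unity give the second statement.\qed

From now on, for a Borel set $X$, $\A(X)$ is generated by the compactly supported $L^2$ sections which vanish outside $X$. For open $X$ this does not change the weak closure.

\begin{Lemma}\label{split}
The restriction of $\pi$ to $\A(C_r)$ is a multiple of the Fock representation, for a constant polarization.
\end{Lemma}
\Pf Let $C_r'\equiv\{p_d<0\}\times(-r,r)$. Take monomials $A,A',A''$ with smooth arguments, supported in $C_r$, $C_r'$ and $\M\setminus\overline{N_r}$ respectively. The map $D_\eps=D_\eps^{(1)}$ contracts $C_r'$ in the same way as $C_r$. By Lemma \ref{zero} and eq.\,(\ref{inv}),
\begin{equation}\label{lim}
\alpha_{D_\eps}(AA')\to\omega(AA')\,\id,\qquad\mbox{hence}\qquad\omega(AA'A'')=\omega(AA')\,\omega(A'').
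\end{equation}
Fix $\delta>0$ and choose $g\in G(C)$ equal to $D_\delta$ near a compact set containing the supports of all the $\alpha_{D_\eps}A$. It acts trivially on $C_r'$. Conjugating the first relation (\ref{lim}) by $U(g)$ gives $\omega((\alpha_{D_\delta}A)A')=\omega(AA')$. Letting $\delta\to0$ we get $\omega(AA')=\omega(A)\omega(A')$. The union of the three sets has full measure, so $\omega$ factorizes between $\A(C_r)$ and $\A(\M\setminus C_r)$.

Let $(\pi_0,\Hc_0,\Omega_0)$ be the GNS representation of $\omega_0\equiv\omega|_{\A(C_r)}$, and let $\Hc_1$ be the closure of $\A(\M\setminus C_r)\Omega$. The vector $\Omega$ is cyclic, and $\omega_0$ is even in the Fermi case. Therefore
$$AA_1\Omega\mapsto\pi_0(A)\Omega_0\otimes A_1\Omega,\qquad A\in\A(C_r),\ \ A_1\in\A(\M\setminus C_r),$$
identifies $\Hc$ with $\Hc_0\otimes\Hc_1$. The algebra $\A(C_r)$ acts by $\pi_0\otimes\id$. On the first factor, the generators of $\A(\M\setminus C_r)$ act trivially in the Bose case and by the parity operator in the Fermi case. By irreducibility, the commutant of $\pi_0$ contains no non-scalar (even) operator. So $\omega_0$ is extremal among the (even) states; here and below the parentheses refer to the Fermi case.

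Take two disjoint boxes $Q,Q'$ and put $Z\equiv\iota_QF\oplus\iota_{Q'}F$, which has even dimension. By eq.\,(\ref{two}), $\omega_0$ is the product of its restrictions to $\A(Z)$ and $\A(Z^\perp)$, where $Z^\perp$ is the $\sigma$-orthogonal complement in $L^2(C_r)$. The first restriction is given by an (even) density matrix. If it were mixed, it would be a convex combination of distinct (even) states. Their products with the second restriction would decompose $\omega_0$, which is impossible.

Thus the quasi-free state with two point function $q\oplus q$ is pure. A pure quasi-free state over a finite dimensional space is the Fock vacuum of a complex structure, which is read off linearly from the two point function (\cite{DG}, Chapter 17). Here that structure has the form $J\oplus J$. By eq.\,(\ref{two}), $\omega_0$ is the Fock vacuum for $J$.\qed

\noindent
{\em Proof of Theorem \ref{fock}.} By covariance, $\M$ is covered by charts on each of which $\pi$ is a multiple of a Fock representation, with a constant polarization. On any open subset of such a chart the polarization is determined by $\pi$. In fact, let $f,f'$ be supported in a small cube and let $D_\eps$ contract the cube in one coordinate. The vacuum is invariant, so Lemma \ref{zero}, applied to the Fock representation, gives the weak limits
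$$W(D_\eps f)\to e^{-\langle f,f\rangle_J/4}\,\id,\qquad B(D_\eps f)B(D_\eps f')\to\langle f,f'\rangle_J\,\id ,$$
and these determine $J$. Hence the local polarizations fit together to a unique parallel $J$ on $\M$.

A relatively compact open set $X$ is a disjoint union of Borel sets $X_1,\dots,X_m$, each contained in one of these charts. Each $\A(X_j)$ acts by a multiple of its Fock representation. Let $P_j\in\A(X_j)''$ be the projection on the corresponding vacuum vectors. It is even, so it commutes with $\A(X_l)$ for $l\neq j$.

Put ${\cal K}_j\equiv P_1\cdots P_j\Hc$, with ${\cal K}_0=\Hc$. The space ${\cal K}_{j-1}$ is invariant under $\A(X_j)$, and is therefore generated by this algebra from ${\cal K}_j$. By induction, $\Hc$ is generated by $\A(X)$ from ${\cal K}_m$. The vectors of ${\cal K}_m$ are annihilated by all the $a(f)$, $f\in L^2(X)$. So $\A(X)$ acts by a multiple of the Fock representation.\qed

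\section{Classification of the covariant representations and topological effects}

{\em Proof of Theorem \ref{main}.} Lemma \ref{reg} and Theorems \ref{half} and \ref{fock} give the ``only if'' part and the uniqueness of $J$. For compact $\M$ one takes $X=\M$ and uses irreducibility.

Conversely, let $\pi$ be locally Fock and let $g\in G(\Oc)$ be supported in a relatively compact open set $X$. Then $g$ acts unitarily on $L^2(X)$. Its second quantization defines an even unitary in $\pi(\A(X))''$, which implements $\alpha_g$ on $\A(X)$ and commutes with $\pi(\A(\M\setminus X))$. So it implements $\alpha_g$ on $\A(\M)$.\qed

We call {\em covariant theory} a canonical field together with a covariant irreducible representation on a separable space. Two theories are {\em isomorphic} if a $G$-equivariant isomorphism of the pairs $(E,b)$ makes the representations unitarily equivalent.

\begin{Theorem}\label{top}
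Let $\M$ be compact. For each statistics, the isomorphism classes of covariant theories correspond bijectively to the equivalence classes of non-zero finite dimensional unitary representations $R$ of $\pi_1(\M)$. The theory associated to $R$ is the second quantization of the space of square integrable $R$-equivariant half-densities on the universal covering of $\M$.
\end{Theorem}
\Pf By Theorem \ref{main}, a theory is given by a flat Hermitian bundle $(\F,b,J)$, and every such bundle gives a theory. A $G$-equivariant isomorphism of half-density fields is constant in each chart, i.e.\ it is a parallel isomorphism of the bundles $\F$. By the uniqueness of $J$, it makes the representations equivalent exactly when it preserves the polarizations. Flat Hermitian bundles are classified by their holonomy $R$.\qed

For irreducible $R$, the one particle space is the space $L^2(\tilde\M,K,R)$ of \cite{MS}, Theorem 4.6, with the same action of functions and diffeomorphisms. In particular the Lie-Rinehart relations hold in it. If $\M$ is compact and simply connected, a given field has at most one covariant irreducible representation on a separable space, up to a constant linear canonical transformation of its components.

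Irreducibility can be weakened to triviality of the centre.

\begin{Theorem}\label{factor}
Let $\pi$ be a factor representation of $\A(\M)$ on a separable space, such that $\pi\circ\alpha_g$ is quasi-equivalent to $\pi$ for all $g\in G$. Then the field is a half-density field. Moreover, there is a parallel form $q$ on $\F$ such that, on each relatively compact open set, $\pi$ is contained in a multiple of the GNS representation of the quasi-free state with two point function $\int q(f,f')$.
\end{Theorem}
\Pf In the Fermi case we first replace $\pi$ by $\pi\oplus\pi\circ\gamma$, where $\gamma$ is the grading automorphism. Its weak closure is either a factor or a sum of two factors exchanged by $\gamma$, so the even central elements are scalars.

In both cases, represent ${\cal R}\equiv\pi(\A(\M))''$ in standard form, on a separable space, with conjugation ${\cal J}$. The $\alpha_g$ and $\gamma$ extend to ${\cal R}$. Their canonical implementers $U(g)$ and $\Theta$ commute with ${\cal J}$, and $U(g)$ commutes with $\Theta$ \cite{Ha}. Put
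$$\tilde W(f)\equiv{\cal J}W(f){\cal J},\qquad\tilde B(f)\equiv i\,\Theta\,{\cal J}B(f){\cal J}.$$
Together with the original fields, these define a covariant representation of the canonical field on $E\oplus E$, with form $b\oplus(-b)$ in the Bose case and $b\oplus b$ in the Fermi case.

This representation is irreducible. In the Bose case its commutant is the centre of ${\cal R}$. In the Fermi case the commutant is invariant under $\mathrm{Ad}\,\Theta$. Its even elements are central in ${\cal R}$, hence scalars. An odd element $A$ belongs to ${\cal R}'$ and anticommutes with the ${\cal J}B(f){\cal J}$. It then anticommutes with all the odd elements of ${\cal R}'$, including $A^*$, so that $A=0$.

By Theorem \ref{main} the doubled field is a half-density field and its representation is locally Fock. On the first copy of $\A(X)$, the Fock vacuum is a quasi-free state of the stated form. The vacuum is cyclic for this copy together with its commutant, which contains the fields of the second copy (multiplied by the Fock parity in the Fermi case). So the Fock representation, restricted to the first copy, is quasi-equivalent to the GNS representation of that state.\qed

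\begin{Corollary}
For $d\geq3$, the Weyl algebras of a scalar field, of a gauge potential and of a metric tensor, each with its conjugate momentum, have no covariant factor representation on a separable Hilbert space.
\end{Corollary}
\Pf Their weights are integers.\qed

We close with the limits of these results. Separability cannot be omitted. For $E=T\oplus(T^*\otimes|\Lambda|)$, let the test sections of $T$ act by translations, and the dual ones by characters, on the space $\ell^2$ over the set of test sections of $T$. This representation is irreducible and covariant, and it is of the non-regular type used in loop quantum gravity. The Corollary shows that the loss of separability in such constructions cannot be avoided for the linear tensor variables. It does not concern non-linear changes of variables. For the half-density variables of \cite{Th2}, Theorem \ref{main} shows that, on a compact manifold, there is no covariant irreducible representation on a separable space other than the invariant Fock ones.

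The restriction on the dimension cannot be omitted either, since the Dirac sea on the circle is covariant and is not equivalent to any $\pi_J$. For $d=2$ the group $SL_2(\R)$ does not have property (T), and we do not know whether Theorem \ref{main} holds.

\end{document}
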